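\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}

\begin{document}
\title[Rapid convergence to frequency by averaging]{An averaging proof of rapid convergence to frequency for substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliste-Prieto, Coronel and Gambaudo proved that, in a planar substitution tiling with small second eigenvalue, the deviation of a tile count in a Jordan domain from its expected value is controlled by the number of tiles on the boundary. We give a short proof of their theorem in full generality. Each supertile is counted according to the fraction of its area that lies in the domain, and consecutive levels are compared by a Buffon needle estimate. The domain is never decomposed into supertiles.
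\end{abstract}

\maketitle

\section{Introduction}
In a quasicrystal each kind of atom occurs in a definite proportion, and it is natural to ask how accurately a finite sample reflects that proportion. Model the material by a tiling of the plane and the sample by the closed disk $\Delta$ bounded by a Jordan curve $\Gamma$. Suppose that $\Delta$ contains $N$ tiles, of which $N_i$ have type $i$, and that $L$ tiles meet $\Gamma$. If the tiling is periodic and $\nu_i$ is the frequency of type $i$, then the whole error comes from the boundary:
\[(*)\qquad |N_i-\nu_iN|\le KL.\]
Aliste-Prieto, Coronel and Gambaudo \cite{ACG} showed that $(*)$ also holds for the tilings of a primitive substitution with dilation factor $\lambda$, provided that all eigenvalues of the substitution matrix other than the Perron eigenvalue have modulus less than $\lambda$. When semi-simple eigenvalues of modulus $\lambda$ are allowed, they obtained
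\[(**)\qquad |N_i-\nu_iN|\le KL\ln L.\]

For a single supertile, estimating the error is a matter of linear algebra. The difficulty is to pass from supertiles to $\Delta$. The proof in \cite{ACG}, which draws on Peyri\`ere \cite{Pey}, fills $\Delta$ with maximal supertiles and counts the supertiles of each level that meet $\Gamma$. This count takes a chaining argument along the curve, a covering argument with separated subarcs, and a special treatment of the highest levels. The same filling is used in \cite{ACG2}, and by Bufetov and Solomyak \cite{BS} for dilates of a fixed Lipschitz domain. Solomon \cite{Sol}, following Laczkovich \cite{Lac}, treats arbitrary patches by writing them as unions and differences of supertiles. His inductive construction relies on a relative isoperimetric inequality and assumes that the tiles are bi-Lipschitz images of a ball. See \cite{SS} for a recent survey.

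In this paper we prove $(*)$ and $(**)$ without decomposing $\Delta$ and without counting supertiles. At each level we add up the errors of all supertiles, each multiplied by the fraction of its area that lies in $\Delta$. At level $0$ this sum differs from $N_i-\nu_iN$ by at most $L$, and at a high level it is small. The change from one level to the next is bounded using a single geometric fact: a set of diameter at most $1$, pushed along a segment of length $s$, sweeps out an area of at most $1+s$.

The closest precedent we know for this scheme is due to Marks and Unger \cite[Section 4]{MU}, who construct bounded flows on $\mathbb Z^d$ by averaging a function over larger and larger dyadic cubes, moving mass along straight lines. The swept-area bound is the one behind Buffon's needle problem, and comparing averages through translations is a standard way of proving Poincar\'e inequalities. The hierarchy of supertiles and the Perron-Frobenius estimate play the same role as in \cite{ACG}. We use no result from these papers.

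\section{Definitions and main result}
\subsection{Definitions}
By a \emph{tile} we mean a closed topological disk in $\mr^2$, possibly carrying a color. A \emph{tiling} of a set is a family of tiles with disjoint interiors whose union is that set. Fix a group $\Ee$ of isometries containing all translations, and tiles $\Pp=\{p_1,\dots,p_n\}$ that are distinct modulo $\Ee$. The images of $p_i$ under $\Ee$ are the tiles of \emph{type} $i$. We write $\Omega$ for the set of tilings of $\mr^2$ by tiles of these $n$ types.

A \emph{substitution rule} $\Ss$ with dilation factor $\lambda>1$ prescribes, for each $j$, a tiling of $\lambda p_j$ by such tiles. The number of tiles of type $i$ in it is the entry $M_{ij}$ of the \emph{substitution matrix} $M$. Dilating a tiling by $\lambda$ and subdividing every dilated tile as prescribed defines a map $\Ii\colon\Omega\to\Omega$. The \emph{admissible} tilings are the elements of
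\[\Omega_\Ss=\bigcap_{k\ge0}\Ii^k(\Omega).\]

We assume that $M$ is \emph{primitive}, meaning that some power of $M$ has positive entries. The Perron-Frobenius theorem \cite[Chapter 8]{HJ} then says that the spectral radius $\mu$ of $M$ is an algebraically simple eigenvalue with a positive eigenvector $\nu=(\nu_1,\dots,\nu_n)^T$. We normalize it by $\sum_i\nu_i=1$. Let $r(M)$ be the largest modulus of the other eigenvalues, with $r(M)=0$ if $n=1$. An eigenvalue is \emph{semi-simple} when all its Jordan blocks have size one.

\subsection{Main result}
Let $\Tt\in\Omega_\Ss$, and let $\Delta$ be the closed disk bounded by a Jordan curve $\Gamma$. We write $\Nn(\Delta,\Tt)$ for the number of tiles of $\Tt$ contained in $\Delta$, $\Nn(\Delta,\Tt,p_i)$ for the number of those that have type $i$, and $\Ll(\Gamma,\Tt)$ for the number of tiles that meet $\Gamma$.

\begin{teo}[{\cite[Theorem 2.1]{ACG}}]\label{main}
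Let $\Ss$ be a substitution rule with dilation factor $\lambda>1$ and primitive matrix $M$. There is a constant $K>0$, depending only on $\Ss$, such that the following holds for all $\Tt\in\Omega_\Ss$, all Jordan curves $\Gamma=\partial\Delta$ and all $i\in\{1,\dots,n\}$.
\begin{itemize}
\item[(i)] If $r(M)<\lambda$, then
\[|\Nn(\Delta,\Tt,p_i)-\nu_i\Nn(\Delta,\Tt)|\le K\Ll(\Gamma,\Tt).\]
\item[(ii)] If $r(M)=\lambda$ and every eigenvalue of modulus $\lambda$ is semi-simple, then
\[|\Nn(\Delta,\Tt,p_i)-\nu_i\Nn(\Delta,\Tt)|\le K\Ll(\Gamma,\Tt)\ln\Ll(\Gamma,\Tt).\]
\end{itemize}
\end{teo}

\begin{remark}
As in \cite{ACG}, neither $\Gamma$ nor the boundaries of the tiles need be rectifiable, and finite local complexity is not assumed.
\end{remark}

\section{The tools}
We denote the area of a set $A$ by $|A|$ and its interior by $A^\circ$. Choose the unit of length so that every $p_j$ has diameter at most $1$, and put $a=\min_j|p_j^\circ|>0$. Comparing areas shows that a bounded set meets only finitely many tiles of any tiling in $\Omega$.

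Fix $\Tt$, $\Gamma$ and $\Delta$ as in the theorem. Write $L=\Ll(\Gamma,\Tt)\ge1$, and let $\chi$ be the indicator function of $\Delta$.

\subsection{Jordan curves and translations}
Both estimates rest on the following two bounds.

\begin{lem}\label{needle}
We have $|\Delta|\le L^2$ and, for every $h\in\mr^2$,
\[\int_{\mr^2}|\chi(x+h)-\chi(x)|\,dx\le(1+\|h\|)L.\]
\end{lem}
\begin{proof}
Since $\Delta$ is bounded, every line that meets $\Delta$ meets $\Gamma$. Hence $\Delta$ lies in the product of the projections of $\Gamma$ onto the two axes. Each projection is covered by $L$ intervals of length $1$, so $|\Delta|\le L^2$.

If $\chi(x+h)\ne\chi(x)$, then the segment $[x,x+h]$ meets $\Gamma$. Thus $x$ belongs to $\{y-sh\mid y\in t,\ 0\le s\le1\}$ for one of the $L$ tiles $t$ that meet $\Gamma$. As $t$ fits in a unit square with a side parallel to $h$, this set fits in a rectangle with sides $1$ and $1+\|h\|$.
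\end{proof}

\subsection{Hierarchical sequences}\label{sec:hier}
Let $m\ge0$ be an integer. Since $\Tt$ is admissible, $\Tt=\Ii^m(\Tt')$ for some $\Tt'\in\Omega$. For $0\le l\le m$ set $\Tt^l=\lambda^l\Ii^{m-l}(\Tt')$, so that $\Tt^0=\Tt$. The tiles of $\Tt^l$ are the \emph{supertiles of level $l$}. They have diameter at most $\lambda^l$, and their interiors are disjoint and have area at least $a\lambda^{2l}$. For $l<m$ the tiling $\Tt^l$ subdivides $\Tt^{l+1}$: each $t\in\Tt^l$ lies in a unique \emph{parent} $\hat t\in\Tt^{l+1}$, and a parent of type $j$ has $M_{ij}$ children of type $i$.

For a supertile $t$, define
\[\theta(t)=\frac{|t^\circ\cap\Delta|}{|t^\circ|}\in[0,1].\]
The next estimate measures how much this fraction changes when we pass to parents.

\begin{prop}\label{parent}
For $0\le l<m$,
\[\sum_{t\in\Tt^l}|\theta(t)-\theta(\hat t\,)|\le\frac{2\pi\lambda}{a^2}\,\frac{L}{\lambda^{l}}.\]
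\end{prop}
\begin{proof}
The difference $\theta(t)-\theta(\hat t\,)$ is the mean value of $\chi(x)-\chi(y)$ over the set $t^\circ\times\hat t^{\,\circ}$, whose measure is at least $a^2\lambda^{4l+2}$. As $t$ runs over $\Tt^l$ these sets are pairwise disjoint, because their first factors are. On all of them $\|x-y\|\le R$, where $R=\lambda^{l+1}>1$. Writing $y=x+h$ and applying Lemma \ref{needle}, we find
\begin{align*}
\sum_{t\in\Tt^l}|\theta(t)-\theta(\hat t\,)|
&\le\frac1{a^2\lambda^{4l+2}}\int_{\|h\|\le R}\int_{\mr^2}|\chi(x+h)-\chi(x)|\,dx\,dh\\
&\le\frac{\pi R^2\cdot 2RL}{a^2\lambda^{4l+2}}=\frac{2\pi\lambda}{a^2}\,\frac{L}{\lambda^{l}}.\qedhere
\end{align*}
\end{proof}

\subsection{Perron-Frobenius theory}
In case (i) of the theorem fix $\rho$ with $r(M)<\rho<\lambda$. In case (ii) put $\rho=\lambda$.

\begin{lem}\label{PF}
There is a constant $C$, depending only on $M$ and $\rho$, such that for all $i,j$ and all $l\ge0$,
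\[\Big|(M^l)_{ij}-\nu_i\sum_{k=1}^n(M^l)_{kj}\Big|\le C\rho^l.\]
\end{lem}
\begin{proof}
Since $\mu$ is simple, $\mathbb C^n=\mathbb C\nu\oplus W$, where $W$ is the sum of the generalized eigenspaces of the other eigenvalues. Each Jordan block of $M$ on $W$ either has an eigenvalue of modulus less than $\rho$, or has size one and an eigenvalue of modulus $\rho$. Hence the maps $\rho^{-l}M^l$ are uniformly bounded on $W$. Write the $j$th basis vector as $e_j=c_j\nu+z_j$ with $z_j\in W$. The linear form $\varphi_i(x)=x_i-\nu_i\sum_kx_k$ vanishes at $\nu$, so the quantity to be estimated is $|\varphi_i(M^le_j)|=|\varphi_i(M^lz_j)|\le C\rho^l$.
\end{proof}

\section{Proof of the main result}
Take $m=\lceil\log_\lambda L\rceil$ in Subsection \ref{sec:hier}, and fix $i$. Give a tile $t\in\Tt$ the weight $w(t)=1-\nu_i$ if it has type $i$, and $w(t)=-\nu_i$ otherwise. We have to estimate
\[D=\Nn(\Delta,\Tt,p_i)-\nu_i\Nn(\Delta,\Tt)=\sum_{t\in\Tt,\ t\subseteq\Delta}w(t).\]
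Extend $w$ to supertiles by giving each parent the total weight of its children. A supertile of level $l$ and type $j$ is made of $(M^l)_{kj}$ tiles of each type $k$, so Lemma \ref{PF} says that $|w(t)|\le C\rho^l$ for $t\in\Tt^l$. We compare $D$ with the sums
\[D_l=\sum_{t\in\Tt^l}w(t)\theta(t),\qquad 0\le l\le m,\]
each of which has finitely many nonzero terms.

First, a tile that misses $\Gamma$ is either contained in $\Delta$ or disjoint from it, since tiles are connected. Such a tile contributes equally to $D$ and to $D_0$. For each of the other $L$ tiles the two contributions differ by at most $1$. Hence
\begin{equation}\label{bottom}
|D-D_0|\le L.
\end{equation}
Next, for $l<m$ the additivity of $w$ gives $D_{l+1}=\sum_{t\in\Tt^l}w(t)\theta(\hat t\,)$. By Proposition \ref{parent},
\begin{equation}\label{step}
|D_l-D_{l+1}|\le C\rho^l\sum_{t\in\Tt^l}|\theta(t)-\theta(\hat t\,)|\le\frac{2\pi\lambda C}{a^2}\Big(\frac\rho\lambda\Big)^lL.
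\end{equation}
Finally, since $\rho\le\lambda$ and $|\Delta|\le L^2\le\lambda^mL$,
\begin{equation}\label{top}
|D_m|\le C\rho^m\sum_{t\in\Tt^m}\theta(t)\le C\rho^m\frac{|\Delta|}{a\lambda^{2m}}\le\frac Ca\,L.
\end{equation}
Adding \eqref{bottom}, \eqref{step} and \eqref{top} gives
\begin{equation}\label{total}
|D|\le L\left(1+\frac Ca+\frac{2\pi\lambda C}{a^2}\sum_{l=0}^{m-1}\Big(\frac\rho\lambda\Big)^l\right),
\end{equation}
where $a$, $C$ and $\rho$ do not depend on $\Tt$, $\Gamma$ or $i$.

In case (i) the sum in \eqref{total} is at most $\lambda/(\lambda-\rho)$, which proves (i). In case (ii) it equals $m\le1+\log_\lambda L$, which proves (ii) whenever $L\ge2$.

It remains to see that $D=0$ in the degenerate case where $\Gamma$ meets only one tile $t$. The union of the other tiles is closed, so it contains the closure $G$ of $\mr^2\setminus t$, and therefore $G$ misses $\Gamma$. The set $G$ is unbounded, and it is connected because $t$ is a closed topological disk. Hence $G$ misses $\Delta$, that is, $\Delta\subseteq t^\circ$. So $\Delta$ contains no tile and $D=0$. \qed

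\begin{remark}
Inequality \eqref{total} uses only that $\Delta$ is a nonempty bounded measurable set with boundary $\Gamma$. The argument also works in $\mr^d$ for every $d\ge2$, with tiles homeomorphic to a closed ball. The first bound of Lemma \ref{needle} becomes $|\Delta|\le L^d$ and the second is unchanged, so the bound in Proposition \ref{parent} becomes a constant times $L\lambda^{-(d-1)l}$. Taking $m=\lceil(d-1)\log_\lambda L\rceil$, we get $|D|\le KL$ when $r(M)<\lambda^{d-1}$. When $r(M)=\lambda^{d-1}$ and the eigenvalues of that modulus are semi-simple, we get $|D|\le KL(1+\ln L)$. The threshold $\lambda^{d-1}$ is the one found in \cite{Sol,BS}.
\end{remark}

\section{Examples}
\subsection{Penrose and pinwheel tilings}
These two examples are taken from \cite[Section 5]{ACG}. The Penrose triangles, counted up to isometry, and the pinwheel triangles, counted up to direct isometry, have matrices
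\[\begin{pmatrix}2&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&3\\3&2\end{pmatrix}.\]
For the first, $\lambda=(1+\sqrt5)/2$ and $r(M)=\lambda^{-2}$. For the second, $\lambda=\sqrt5$ and $r(M)=1$. Both therefore satisfy $(*)$.

\subsection{A square tiling in the critical case}
The logarithm in $(**)$ cannot be removed. Kelly and Sadun \cite[Section 3]{KS} exhibited it by cutting supertiles of the chair tiling along a diagonal. Here is a variant of their example with squares.

Take a white and a black unit square, and let $\lambda=3$. Divide each dilated square into nine cells $(u,v)\in\{0,1,2\}^2$. A cell keeps the color of its parent if $u\ge v$, and takes the other color otherwise. Then
\[M=\begin{pmatrix}6&3\\3&6\end{pmatrix}\]
has eigenvalues $9$ and $3$, so we are in case (ii), with $\nu_1=\nu_2=1/2$. The central cell keeps its color. Iterating the rule on a white square centered at the origin thus yields nested patches $Q_k$ of side $3^k$, whose union is a tiling fixed by $\Ii$. In $Q_k$ the white tiles outnumber the black ones by $3^k$.

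Let $\Delta_k$ be the closed triangle cut from $Q_k$ by the half-plane $x_1\ge x_2$, and let $A_k$ be the excess of white over black among the tiles contained in $\Delta_k$. This triangle consists of three copies of $Q_{k-1}$ and three copies of $\Delta_{k-1}$. Hence $A_k=3^k+3A_{k-1}$ and $A_0=0$, so $A_k=k3^k$. For the white tile this gives $D=k3^k/2$, while $L$ is of order $3^k$. Thus $D$ is of order $L\ln L$.

\end{document}
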